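\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Flips and flops]{An infinite sequence of flips and flops on a log canonical pair of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tot}{\operatorname{Tot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We construct a purely log terminal fourfold pair of log general type from which one can perform a flop and a flip alternately forever. We also give such a sequence consisting of smooth fourfolds. Consequently, no invariant of $B$-birational classes with values in a well-ordered set can decrease under all flips of log canonical pairs.
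\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the following theorem. Flips and flops are always extremal (see Definition \ref{def-flip}).

\begin{thm}[cf.~Subsection \ref{sub-main}]\label{main}
For every $n\geq 4$, there is an $n$-dimensional projective log smooth purely log terminal pair $(Y_0,\Delta_0)$ such that $K_{Y_0}+\Delta_0$ is big, together with an infinite sequence
$$
(Y_0,\Delta_0)\dashrightarrow (Y'_0,\Delta'_0)\dashrightarrow
(Y_1,\Delta_1)\dashrightarrow (Y'_1,\Delta'_1)\dashrightarrow\cdots
$$
over its log canonical model, with the following properties.
\begin{itemize}
\item[(i)] $Y_j\dashrightarrow Y'_j$ is a flop and $Y'_j\dashrightarrow Y_{j+1}$ is a flip for every $j$.
\item[(ii)] All the varieties are projective and have only Gorenstein terminal quotient singularities.
\item[(iii)] Twice the log canonical divisor of every pair is Cartier.
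\end{itemize}
\end{thm}

Without the bigness, we can avoid singularities altogether.

\begin{thm}[cf.~Subsection \ref{sub-smooth}]\label{smooth}
There is an infinite sequence
$$
(X_0,D)\dashrightarrow (X'_0,D)\dashrightarrow (X_1,D)\dashrightarrow (X'_1,D)\dashrightarrow\cdots
$$
of smooth projective fourfolds, each with a smooth prime divisor $D$, in which $X_j\dashrightarrow X'_j$ is a $(K+D)$-flop and $X'_j\dashrightarrow X_{j+1}$ is a $(K+D)$-flip. Every flipping locus is disjoint from $D$ and is a disjoint union of planes with normal bundle $\mathcal O(-1)^{\oplus 2}$.
\end{thm}

Let us explain the background. Fujino and Gongyo \cite{fg} proved the finiteness of log pluricanonical representations as a step toward the abundance conjecture. A proof of log abundance has now been given in \cite{oai}. The main remaining problem of the minimal model program in characteristic zero is the termination of arbitrary sequences of flips.

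Termination is known for kawamata log terminal pairs with big boundary \cite{hashizume} and for log canonical pairs whose boundary contains an ample divisor \cite{hh}. The local Cartier indices along a kawamata log terminal program of general type are bounded by \cite{hqz}. In general, Shokurov \cite{shokurov} reduced termination to the lower semicontinuity and the ascending chain condition for minimal log discrepancies. The former is the subject of \cite{landi}.

A flip strictly decreases the log canonical divisor as a b-divisor, while a flop preserves it. So it is natural to ask whether termination comes from a descending chain condition for this order; see \cite{kawamata-order} for the case of kawamata log terminal pairs. For log canonical pairs, such a condition fails for a simple reason if divisors may be extracted. Indeed, on a ruled surface with a section as boundary, we can blow up a point of the section, contract the old fiber, and repeat. Our theorems show that it also fails when no divisor is ever extracted or contracted, and even in general type. By Theorem \ref{main} (iii), the failure has nothing to do with accumulation of log discrepancies.

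\begin{cor}[cf.~Section \ref{sec-app}]\label{no-inv}
There is no function on projective $\mathbb Q$-factorial purely log terminal fourfold pairs of log general type, with values in a well-ordered set, which is invariant under $B$-birational maps and strictly decreases under every flip.
\end{cor}

By \cite[Theorem 1.2]{fg}, a log canonical pair of log general type has only finitely many $B$-birational self-maps. Its minimal models behave very differently.

\begin{thm}[cf.~Proposition \ref{prop-W}]\label{models}
There is a projective log smooth purely log terminal fourfold pair $(W_0,\Theta)$, with $K_{W_0}+\Theta$ nef and big, which has minimal models $W_1,W_2,\dots$ with the following properties. Each $W_j$ is isomorphic to $W_0$ in codimension one, is Gorenstein terminal, and has a point of type $\frac1j(1,1,-1,-1)$. Moreover, $W_j\dashrightarrow W_{j-1}$ is a $K_{W_j}$-flip. In particular, there are arbitrarily long sequences of terminal flips ending with the same smooth fourfold.
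\end{thm}

Gongyo \cite{gongyo} used a cone over a K3 surface to construct a purely log terminal pair of log general type with infinitely many minimal models. Our $W_0$ is a four-dimensional version of that idea. Infinite chains of flops on elliptic threefolds go back to Reid (see \cite{reid} and \cite{kawamata-cy}), and the flips in Theorem \ref{smooth} are those of \cite{kawamata-small}. The new point is a device that converts a flop which is negative on the reduced boundary into a flop followed by a flip.

These results fall short of the termination conjecture: we neither prove nor disprove it. For $n=4$, every sequence consisting only of flips of the pair in Theorem \ref{main} terminates by \cite{birkar} and \cite{hmx}. The descending chain condition for kawamata log terminal pairs is not settled here either.

The paper is organized as follows. Section \ref{sec-prel} contains the definitions and one toric computation. In Section \ref{sec-main}, we construct a chain of threefold flops and lift it to fourfolds in three ways. Section \ref{sec-app} gives the applications.

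All varieties are defined over $\mathbb C$, and our terminology is that of \cite{km}. We often denote a divisor, its pull-back, and its strict transform under a small map by the same letter.

\section{Preliminaries}\label{sec-prel}

\begin{defn}[Flips and flops]\label{def-flip}
Let $X\to Z\leftarrow X^+$ be small projective birational morphisms of normal varieties. Assume that both have relative Picard number one, that $X$ and $X^+$ are $\mathbb Q$-factorial, and that $X\dashrightarrow X^+$ is not an isomorphism. Let $\Delta$ be a $\mathbb Q$-divisor on $X$.

The map is a {\em flip} of $(X,\Delta)$ if $-(K_X+\Delta)$ and $K_{X^+}+\Delta$ are ample over $Z$. It is a {\em flop} of $(X,\Delta)$ if $K_X+\Delta\sim_{\mathbb Q,Z}0$.
\end{defn}

A birational map of pairs is {\em $B$-birational} if the two log canonical divisors have the same pull-back to a common resolution. A flop is $B$-birational. Flips and flops preserve purely log terminal (plt) singularities.

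We use the following base point free theorem.

\begin{thm}[{\cite[Theorem 0.1]{fujino-reid}}]\label{bpf}
Let $(X,\Delta)$ be a projective divisorial log terminal pair and let $\Lambda$ be a nef Cartier divisor. Assume that $\Lambda-(K_X+\Delta)$ is nef and big, and that its restriction to every log canonical center is big. Then $\Lambda$ is semi-ample.
\end{thm}

The next lemma globalizes small modifications.

\begin{lem}\label{glue}
Let $\pi:X\to Z$ be a projective morphism of normal projective varieties and let $\Sigma\subset Z$ be a finite set. Let $M$ be a $\mathbb Q$-Cartier divisor on $X$ which is $\pi$-ample over $Z\setminus\Sigma$.

Assume that, over an analytic neighborhood of each point of $\Sigma$, there is a normal relatively projective space $X^\natural$, isomorphic to $X$ in codimension one, on which $M$ is relatively semi-ample. Then $\bigoplus_m\pi_*\mathcal O_X(mM)$, where $m$ runs over the multiples of a suitable integer, is finitely generated. Its $\Proj$ is $X$ over $Z\setminus\Sigma$, and is the ample model of $M$ on $X^\natural$ near $\Sigma$.
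\end{lem}

\begin{proof}
The sheaves $\pi_*\mathcal O_X(mM)$ commute with analytification and do not change under small modifications. Finite generation at a point can be checked over the analytic local ring by faithful flatness. Since $\Sigma$ is finite, the lemma follows.
\end{proof}

\begin{say}[A toric model]\label{toric}
Fix an integer $k\geq1$. Let $(\mathbb C^*)^2$ act on $\mathbb C^7$, with coordinates $x=(x_1,x_2)$, $y=(y_1,y_2)$, $u$, $a$, $b$, by the weights
$$
\begin{array}{ccccc}
x_i& b& a& y_i& u\\ \hline
(1,0)&(0,1)&(-k,1)&(-1,0)&(-k,0).
\end{array}
$$
We write $\chi_a$ and $\chi_b$ for the weights of $a$ and $b$, and for the corresponding divisor classes. A point is semistable for a character exactly when the character lies in the cone spanned by the weights of its non-zero coordinates. So there are three chambers, and their semistable loci are
\begin{align*}
M^+&:\ \{x\ne0,\ (a,b)\ne0\},\\
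M^0&:\ \{b\ne0,\ (y,u,a)\ne0\}\cup\{a\ne0,\ x\ne0\},\\
M^-&:\ \{(y,u)\ne0,\ (a,b)\ne0\}.
\end{align*}
We use the same symbols for the quotients. They are projective over the affine quotient, and $\chi_a+\chi_b$ is ample on $M^0$. By variation of quotients (see \cite{thaddeus}), the two walls are as follows.
\begin{itemize}
\item[(a)] The class $\chi_b$ is semi-ample on $M^+$ and on $M^0$. It contracts
$$
F_1=\{y=u=a=0\}\subset M^+\quad\text{and}\quad F'_1=\{x=0\}\subset M^0
$$
to a point, and is an isomorphism elsewhere. We have $b\neq0$ on both loci. Moreover, $F_1\simeq\mathbb P^1$ and $\chi_a\cdot F_1=-k$.
\item[(b)] The class $\chi_a$ is semi-ample on $M^0$ and on $M^-$. It contracts
$$
F_2=\{y=u=0\}\subset M^0\quad\text{and}\quad F'_2=\{x=b=0\}\subset M^-
$$
to a point, and is an isomorphism elsewhere. We have $a\ne0$ on both loci.
\end{itemize}
After setting $a=1$, the remaining $\mathbb C^*$ acts on $(x,b,y,u)$ with weights $(1,1,k,-1,-1,-k)$. Thus $F_2\simeq F'_2\simeq\mathbb P(1,1,k)$, and $\chi_b$ is ample on $F_2$ and anti-ample on $F'_2$.
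\end{say}

\begin{say}[Nodes]\label{node}
Let $\mathbb C^*$ act on $(x,y)\in\mathbb C^4$ with weights $(1,1,-1,-1)$. The affine quotient $V$ is a threefold node. Its two small resolutions are
$$
V^+=\{x\ne0\}/\mathbb C^*\quad\text{and}\quad V^-=\{y\ne0\}/\mathbb C^*.
$$
A line bundle on the germ of $V^+$ along the exceptional curve is determined by its degree $d$ on that curve. It is the bundle associated with the character $d$, and so is its strict transform on $V^-$.
\end{say}

\section{Construction of the sequences}\label{sec-main}

\subsection{A chain of threefold flops}\label{sub-three}

Put $B=\mathbb P^2$. Let $S\subset B\times\mathbb P^1\times\mathbb P^1$ be a general hypersurface of tridegree $(3,2,2)$. Then $S$ is smooth and $K_S\sim0$. By the Lefschetz theorem, $\Pic S$ is freely generated by the three hyperplane classes $h,H_1,H_2$.

Write the equation of $S$ as
$$
c_0t_0^2+c_1t_0t_1+c_2t_1^2=0,
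$$
where $(t_0:t_1)$ is the coordinate of the last factor. The $c_i$ are general sections of $\mathcal O(3,2)$ on $B\times\mathbb P^1$, so they meet transversally in $54$ points. The Stein factorization of $S\to B\times\mathbb P^1$ is the double cover $w^2=c_1^2-4c_0c_2$. It has $54$ nodes, and $S$ is a small resolution of it. Each exceptional curve $C$ satisfies $h\cdot C=H_1\cdot C=0$ and $H_2\cdot C=1$.

Let $\iota$ be the covering involution. The image of $\{t_1=0\}$ is $\{c_0=0\}$, so
$$
H_2+\iota^*H_2\sim 2H_1+3h.
$$
Hence $\iota^*H_2\cdot C=-1$, and $\iota:S\dashrightarrow S$ is the simultaneous flop of the $54$ curves. The same holds with the two factors $\mathbb P^1$ exchanged.

We flop the two kinds of curves alternately and get
$$
S=S_0\dashrightarrow S_1\dashrightarrow S_2\dashrightarrow\cdots
$$
over $B$. Identify all the groups $\Pic S_j$, and put
$$
N_0=H_2,\qquad N_1=H_1,\qquad N_{j+2}=2N_{j+1}-N_j+3h.
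$$
By induction, there is an isomorphism $S_j\simeq S$ over $B$ which takes $\{N_j,N_{j+1}\}$ to $\{H_1,H_2\}$.

The $j$-th flopping contraction $S_j\to\overline S_j$ is defined by $h+N_{j+1}$. We call its exceptional curves the {\em curves $C_j$}. They are numerically equivalent to each other, because
$$
h\cdot C_j=N_{j+1}\cdot C_j=0,\qquad N_j\cdot C_j=1.
$$

Put $L=H_1-H_2$ and $H=H_2+h$. The divisor $H$ is free and big on $S$. Modulo $h$, we have $N_j\equiv N_0+jL$, and therefore
\begin{equation}\label{classes}
L\equiv N_{j+1}-N_j,\qquad H\equiv (j+1)N_j-jN_{j+1}.
\end{equation}
In particular,
\begin{equation}\label{degrees}
L\cdot C_j=-1,\qquad H\cdot C_j=j+1.
\end{equation}
Let $\Sigma\subset B$ be the set of images of all the curves $C_j$, for all $j$. It is finite, since $S_j\simeq S$ over $B$.

\begin{lem}\label{gamma}
There is a smooth curve $\Gamma\subset B$ containing $\Sigma$ whose inverse image $\Gamma_j\subset S_j$ is smooth for every $j$.
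\end{lem}

\begin{proof}
It is enough to treat $p:S\to B$. Take a general curve $\Gamma$ of large degree through $\Sigma$. By Bertini's theorem, its inverse image is smooth over $B\setminus\Sigma$.

Non-reduced curves of bidegree $(2,2)$ have codimension five in their linear system. Hence every fiber of $p$ is a reduced curve, and $dp$ is surjective outside finitely many points of $p^{-1}(\Sigma)$. At those points $dp\neq0$, because the tangent space of $S$ has dimension three and $\mathbb P^1\times\mathbb P^1$ has dimension two. The tangent directions of $\Gamma$ at the points of $\Sigma$ are general. So $p^{-1}(\Gamma)$ is also smooth along $p^{-1}(\Sigma)$.
\end{proof}

\subsection{Smooth fourfolds}\label{sub-smooth}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $X_j=\mathbb P_{S_j}(\mathcal O\oplus\mathcal O(L))$. Let $D$ and $D_\infty$ be its disjoint sections with normal bundles $L$ and $-L$, respectively. Then
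$$
K_{X_j}+D\sim-D_\infty.
$$
The varieties $X_j$ and $X_{j+1}$ coincide over the smooth locus of $\overline S_j$.

We use \ref{toric} with $k=1$ and restrict everything to $\{u=0\}$. By \ref{node} and \eqref{degrees}, over a neighborhood of a node of $\overline S_j$, the varieties $X_j$ and $X_{j+1}$ are the restrictions of $M^+$ and $M^-$. Here $D=\{a=0\}$ and $D_\infty=\{b=0\}$. The torus acts freely on all three semistable loci. So the restriction of $M^0$ and the divisor $D$ on it are smooth. The restrictions of $F_1,F'_1,F_2,F'_2$ are $\mathbb P^1,\mathbb P^2,\mathbb P^2,\mathbb P^1$, respectively.

Away from the nodes, each of $D_\infty$, $D+D_\infty$, and $D$ is ample over $\overline S_j$. Apply Lemma \ref{glue} to these three divisors. We obtain a smooth projective fourfold $X'_j$ and small contractions
$$
X_j\longrightarrow P_j\longleftarrow X'_j\longrightarrow Q_j\longleftarrow X_{j+1}
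$$
over $\overline S_j$.

The divisor classes of these fourfolds are generated by $D$, $D_\infty$, and classes from $\overline S_j$. So their Picard number over $\overline S_j$ is two, and each of the four contractions has relative Picard number one.

By \ref{toric} (a), $D_\infty$ is disjoint from the loci contracted to $P_j$. Thus $X_j\dashrightarrow X'_j$ is a flop. By \ref{toric} (b), $D_\infty$ is ample on $X'_j$ and anti-ample on $X_{j+1}$ over $Q_j$. Thus $X'_j\dashrightarrow X_{j+1}$ is a flip.

On the flipping locus we have $a\ne0$, so it is disjoint from $D$. The weights $(1,1,1,-1,-1)$ of $(x,b,y)$ give the stated normal bundle.
\end{proof}

\subsection{Minimal models of a cone}\label{sub-cone}

From now on, let $W_0=\mathbb P_S(\mathcal O\oplus\mathcal O(H))$. Let $D$ and $D_\infty$ be its disjoint sections with normal bundles $-H$ and $H$, respectively. Then
\begin{equation}\label{cy}
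K_{W_0}+D+D_\infty\sim0,
\end{equation}
and $D_\infty$ is free and big.

Put $P=D_\infty+h$, and let $W_0\to T$ be the birational contraction defined by $P$. Both $D_\infty$ and $h$ come from $T$, so there is a morphism $T\to B$. Since $P|_D=h$, the divisor $D$ is contracted to a copy of $B$. Let $\Sigma_T\subset T$ be the copy of $\Sigma$ in it.

We write $\Tot_j$ for the total space of $\mathcal O_{S_j}(-H)$. Thus $\Tot_0=W_0\setminus D_\infty$.

\begin{prop}\label{prop-W}
There are normal projective varieties $W_j$ over $T$ and small contractions
$$
W_j\overset{f_j}{\longrightarrow}Z_j\longleftarrow W_{j+1}
$$
over $T$, of relative Picard number one, with the following properties.
\begin{itemize}
\item[(i)] $W_j$ coincides with $W_0$ over $T\setminus\Sigma_T$ and near $D_\infty$.
\item[(ii)] $W_j$ contains $\Tot_j$ as an open subset, with zero section $D\simeq S_j$.
\item[(iii)] The singular locus of $W_j$ consists of $54$ points of type $\frac1k(1,1,-1,-1)$ for each $k$ with $2\leq k\leq j$.
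\item[(iv)] $f_j$ contracts exactly the curves $C_j\subset D$. Near their images, $W_j\dashrightarrow W_{j+1}$ is
$$
\{x\neq0\}/\mathbb C^*\dashrightarrow\{(y,u)\neq0\}/\mathbb C^*,
$$
where $(x,y,u)$ has weights $(1,1,-1,-1,-j-1)$ and $D=\{u=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Assume that $W_j$ satisfies (i), (ii), and (iii). Then $W_j$ is $\mathbb Q$-factorial. The pair $(W_j,D+D_\infty)$ is plt, and \eqref{cy} holds on $W_j$.

We first construct $f_j$. Let $A$ be an ample Cartier divisor on $W_j$, and write
$$
A|_D\equiv\alpha N_j+\beta N_{j+1}+ch.
$$
Intersecting with the two kinds of flopping curves on $S_j\simeq S$, we see that $\alpha,\beta>0$. Put
$$
s=\frac{\alpha}{j+1},\qquad \Lambda=A+sD+mh\quad(m\gg0).
$$
Since $D|_D=-H$, formula \eqref{classes} gives
$$
\Lambda|_D\equiv(\beta+js)N_{j+1}+c'h,\qquad c'>0.
$$
This divisor is nef and big on $D$, and it has degree zero exactly on the curves $C_j$. A curve not contained in $D$ has positive degree with respect to $\Lambda$. So $\Lambda$ is nef.

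Moreover, $\Lambda$ is big and $\Lambda|_{D_\infty}$ is ample. By Theorem \ref{bpf} and \eqref{cy}, $\Lambda$ is semi-ample. The associated contraction $f_j:W_j\to Z_j$ contracts exactly the curves $C_j$. These curves map to $\Sigma_T$, so $Z_j$ lies over $T$.

Next we construct $W_{j+1}$. Put $k=j+1$, and let $U$ be a small analytic neighborhood of a node of $\overline S_j$. By \ref{node} and \eqref{degrees}, the part of $\Tot_j$ over $U$ is the part of $\{x\ne0\}/\mathbb C^*$ over $U$, with the weights in (iv). Its image in $Z_j$ is the corresponding open subset of the affine quotient.

The divisor $D=\{u=0\}$ is relatively ample on $\{(y,u)\ne0\}/\mathbb C^*$. By Lemma \ref{glue},
$$
W_{j+1}=\Proj_{Z_j}\bigoplus_m f_{j*}\mathcal O_{W_j}(mD)
$$
is a projective variety with the local description in (iv).

In this local model, the open subset $\{y\ne0\}$ is the part of $\Tot_{j+1}$ over $U$, and it contains $D$. Away from the nodes, $\Tot_j$ and $\Tot_{j+1}$ coincide. This proves (ii) for $W_{j+1}$.

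The only point of the local model which can have a non-trivial stabilizer is $x=y=0$. It is of type $\frac1k(1,1,-1,-1)$. The old singular points are disjoint from $D$ and are not affected. This proves (iii), and (i) is clear.

Finally, the curves $C_j$ are numerically equivalent and $D\cdot C_j\neq0$. By the local description, a line bundle of degree zero on them descends to $Z_j$. Therefore
\begin{equation}\label{picard}
\Pic(W_j)_{\mathbb Q}=\mathbb Q D\oplus f_j^*\Pic(Z_j)_{\mathbb Q}.
\end{equation}
The same holds for $W_{j+1}$, since it is $\mathbb Q$-factorial and isomorphic to $W_j$ in codimension one. So both contractions have relative Picard number one.
\end{proof}

The singularity $\frac1k(1,1,-1,-1)$ is Gorenstein and terminal. Indeed, the group lies in $\mathrm{SL}_4$ and all its non-trivial elements have age two.

\subsection{Pairs of general type}\label{sub-main}

Let $\Gamma$ be as in Lemma \ref{gamma}, and regard $\Gamma_j$ as a smooth surface in $D\simeq S_j$. Let $Y_j\to W_j$ be the blow-up along $\Gamma_j$. We denote the exceptional divisor by $E$ and the strict transform of $D$ by $\widetilde D$.

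Let $G$ be a general member of the free linear system $|2(D_\infty+P)|$. It comes from $T$ and avoids the fibers over $\Sigma_T$. We put
$$
\Delta_j=\widetilde D+\tfrac12E+\tfrac12G.
$$
By \eqref{cy}, we have $K_{Y_j}+\widetilde D+D_\infty\sim0$. Hence
\begin{equation}\label{canonical}
K_{Y_j}+\Delta_j\sim_{\mathbb Q}P+\tfrac12E.
\end{equation}

The pair $(Y_0,\Delta_0)$ is log smooth and plt. The divisor $P$ is the pull-back of an ample divisor on $T$, and $E$ is exceptional over $T$. So $K_{Y_0}+\Delta_0$ is big, and $T$ is the log canonical model.

\begin{proof}[Proof of Theorem \ref{main}]
We first treat $n=4$. Fix $j$ and put $k=j+1$. Let $\Sigma_j\subset Z_j$ be the set of the $54$ images of the curves $C_j$.

\smallskip
\noindent{\em Step 1: the local equation.}
Fix a point of $\Sigma_j$. It lies over a point of $\Sigma\subset\Gamma$. Let $\gamma$ be a local equation of $\Gamma$ there. In the coordinates of Proposition \ref{prop-W} (iv), $\gamma$ is a $\mathbb C^*$-invariant holomorphic function of $(x,y)$. It vanishes at the node, so
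\begin{equation}\label{vanish}
\gamma(x,0)=\gamma(0,y)=0.
\end{equation}

On both $W_j$ and $W_{j+1}$, the center of the blow-up is defined by the regular sequence $(\gamma,u)$. Consider the equation
\begin{equation}\label{hyp}
\gamma a=ub,
\end{equation}
which is homogeneous for the weights in \ref{toric}. Let $Y^+$, $Y^0$, $Y^-$ be the hypersurfaces which it defines in $M^+$, $M^0$, $M^-$. Near our point of $Z_j$, we have $Y^+=Y_j$ and $Y^-=Y_{j+1}$. Furthermore,
$$
\widetilde D=\{a=0\},\qquad E+\{b=0\}=\operatorname{div}(\gamma).
$$
So the classes of $\widetilde D$ and $E$ are $\chi_a$ and $-\chi_b$, respectively.

\smallskip
\noindent{\em Step 2: the middle model.}
The space $Y^0$ is covered by two open subsets. The first one, $\{a\neq0,\ x\ne0\}$, is an open subset of $Y^+$, so it is smooth.

On the second one, we set $b=1$ and eliminate $u=\gamma a$. We obtain
$$
\{(y,a)\neq0\}/\mathbb C^*,
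$$
where $(x,y,a)$ has weights $(1,1,-1,-1,-k)$. It is smooth except for one point of type $\frac1k(1,1,-1,-1)$. On this chart, $E=\{\gamma=0\}$ is Cartier, and $\widetilde D=\{a=0\}$ avoids the singular point.

By \eqref{vanish}, the hypersurface \eqref{hyp} contains $F_1$, $F_2$, and $F'_2$. It meets $F'_1$ in $\{x=u=0\}\simeq\mathbb P(1,1,k)$. All four loci have codimension at least two in the fourfolds. Thus $Y^+$, $Y^0$, and $Y^-$ are isomorphic in codimension one.

\smallskip
\noindent{\em Step 3: the global models.}
Over $Z_j\setminus\Sigma_j$, the morphism $Y_j\to Z_j$ is just the blow-up of a smooth center. There, each of $-E$, $\widetilde D-E$, and $\widetilde D$ is relatively ample. Near $\Sigma_j$, their classes are $\chi_b$, $\chi_a+\chi_b$, and $\chi_a$.

Apply Lemma \ref{glue} to these three divisors. We obtain a projective variety $Y'_j$, which is $Y^0$ near $\Sigma_j$, and small contractions
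$$
Y_j\longrightarrow P_j\longleftarrow Y'_j\longrightarrow Q_j\longleftarrow Y_{j+1}
$$
over $Z_j$. The three fourfolds have only Gorenstein terminal quotient singularities. In particular, they are $\mathbb Q$-factorial.

By \eqref{picard}, their $\mathbb Q$-divisor classes are generated by $\widetilde D$, $E$, and classes from $Z_j$. So their Picard number over $Z_j$ is two, and each of the four contractions has relative Picard number one.

\smallskip
\noindent{\em Step 4: the signs.}
Let $\Delta'_j$ be the strict transform of $\Delta_j$. By \eqref{canonical}, on all three models, the log canonical divisor is $\mathbb Q$-linearly equivalent to $\frac12E$ over $Z_j$.

The divisor $-E$ is the pull-back of a $\mathbb Q$-Cartier divisor on $P_j$. So $Y_j\dashrightarrow Y'_j$ is a flop. By \ref{toric} (b), the class $-E=\chi_b$ is ample on $Y'_j$ and anti-ample on $Y_{j+1}$ over $Q_j$. So $Y'_j\dashrightarrow Y_{j+1}$ is a flip.

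This proves (i) and (ii), and it shows that all the pairs are plt. The canonical divisor, $\widetilde D$, $E$, and $G$ are Cartier on every model, which gives (iii).

\smallskip
\noindent{\em Step 5: higher dimensions.}
For $n>4$, take the product of the whole sequence with a smooth projective $(n-4)$-fold with ample canonical divisor. All the assertions are preserved.
\end{proof}

\section{Applications}\label{sec-app}

\begin{proof}[Proof of Corollary \ref{no-inv}]
Such a function would take the same value on $(Y_j,\Delta_j)$ and $(Y'_j,\Delta'_j)$, and a smaller value on $(Y_{j+1},\Delta_{j+1})$. We would get an infinite strictly decreasing sequence in a well-ordered set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Put $\Theta=D+\frac12G$ on $W_0$. The pair $(W_0,\Theta)$ is log smooth and plt. By \eqref{cy}, we have $K_{W_j}+\Theta\sim_{\mathbb Q}P$ on every $W_j$. Hence $K_{W_0}+\Theta$ is nef and big, and the maps $W_j\dashrightarrow W_{j+1}$ are flops of this pair. So every $W_j$ is a minimal model. The singularities are given by Proposition \ref{prop-W} (iii).

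Over $Z_{j-1}$, the canonical divisor is $\mathbb Q$-linearly equivalent to $-D$. It is anti-ample on $W_j$ and ample on $W_{j-1}$. Thus $W_j\dashrightarrow W_{j-1}$ is a $K_{W_j}$-flip.
\end{proof}

The last remark explains why the construction needs the coefficient one.

\begin{rem}
Replace the coefficient of $\widetilde D$ in $\Delta_j$ by a rational number $c$. The flipping loci are disjoint from $\widetilde D$, so the flips remain flips. On the other hand, $\widetilde D$ has degree $-(j+1)$ on the curves contracted by $Y_j\to P_j$.

If $c>1$, then the flops become flips, but the pairs are not log canonical. If $0\le c<1$, then the first pair is kawamata log terminal, but the flops become inverses of flips. Hence $c=1$ is the only value for which this sequence starts from a log canonical pair and never increases the log canonical divisor.
\end{rem}

\end{document}
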